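\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\begin{document}
\pagestyle{plain}

\title{The failure of strong K-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mabuchi formulated the Yau--Tian--Donaldson conjecture for general polarizations in terms of strong K-stability, which is defined by a Donaldson--Futaki invariant for sequences of test configurations. We compute the maximum of this invariant in every dimension at least two. It follows that no polarized manifold of such a dimension is strongly K-stable, even relative to a torus, and that strong K-semistability holds exactly when the reference metric itself has constant scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected complex projective manifold of dimension $n$, and $L$ is a very ample line bundle on it. Let $T\subset\operatorname{Aut}(M)$ be an algebraic torus, possibly trivial, with maximal compact subgroup $T_c$. Choose a Hermitian metric $h$ on $L$ whose Chern form $\omega$ is a $T_c$-invariant K\"ahler form. Its scalar curvature $S$ is normalized by $S\,\omega^n=n\,c_1(M,\omega)\wedge\omega^{n-1}$. Let $\mathcal P$ be the space of Hamiltonian functions for the $T_c$-action, constants included, and put
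$$
\lambda:=\min_{p\in\mathcal P}\ \max_M|S-p|.
$$
Thus $\lambda=0$ means that $\omega$ is extremal, with extremal vector field in $\operatorname{Lie}T$. For trivial $T$ we have $\lambda=(\max S-\min S)/2$.

Give $V_\ell:=H^0(M,L^\ell)$ the inner product $\int_M(\sigma,\tau)_h\,\omega^n$, and put $N:=\dim V_\ell$. The identity and $\sqrt{-1}\operatorname{Lie}T_c$ span a real space $\mathfrak a_\ell$ of commuting Hermitian operators on $V_\ell$. Let $\mathfrak a_\ell^\perp$ be the space of Hermitian operators which commute with $\mathfrak a_\ell$ and are orthogonal to it for the trace form. For a Hermitian operator $B$ with eigenvalues $b_1,\dots,b_N$, set
$$
|B|_q:=\Bigl(\ell^{-n}\sum_\alpha|b_\alpha/\ell|^q\Bigr)^{1/q},
\qquad
|B|_\infty:=\max_\alpha|b_\alpha|/\ell .
$$

We recall the definitions of \cite{M2}, \cite{M3} and \cite[\S\S3--4]{MN}. Suppose that $B\in\mathfrak a_\ell^\perp$ has integer eigenvalues, and let $\{\tau_\alpha\}$ be an orthonormal eigenbasis. The {\it test configuration $\mu$ of exponent $\ell$ generated by $B$} is the closure in $\mathbb A^1\times\mathbb P^{N-1}$ of the family
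$$
M_t:=\{\,(t^{b_1}\tau_1(x):\dots:t^{b_N}\tau_N(x))\,;\,x\in M\,\},\qquad t\in\mathbb C^*.
$$
It is {\it trivial} if $B=0$. Let $\hat M_t$ be the image of a fixed Chow form of $M_1$ under $\operatorname{diag}(t^{b_\alpha})$. Using Zhang's Chow norm \cite{Zh}, put
$$
f_\mu(s):=\frac{|B|_\infty}{\ell^n|B|_1}\,\log\|\hat M_t\|_{\operatorname{CH}},
\qquad t=\exp(s/|B|_\infty),
\leqno{(1.1)}
$$
and take $f_\mu$ constant if $B=0$. Conventions for $\log\|\cdot\|_{\operatorname{CH}}$ differ by a positive factor depending only on $n$; ours is fixed in (2.2). For a sequence $\{\mu_j\}$ with exponents $\ell_j\to\infty$, define
$$
F_1(\{\mu_j\}):=\lim_{s\to-\infty}\ \varliminf_{j\to\infty}\dot f_{\mu_j}(s).
$$
Then $(M,L)$ is {\it strongly K-semistable relative to $T$} if $F_1(\{\mu_j\})\le0$ for all such sequences. It is {\it strongly K-stable relative to $T$} if, in addition, $F_1(\{\mu_j\})=0$ forces $\mu_j$ to be trivial for all large $j$. The words ``relative to $T$'' are dropped when $T$ is trivial. We shall prove the following.

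\medskip\noindent
{\bf Main Theorem.}
{\em Let $n\ge2$. Then every sequence of test configurations satisfies
$$
F_1(\{\mu_j\})\le \frac{n!}{2}\,\lambda,
$$
and equality holds for some sequence whose members are all nontrivial. Consequently:

\smallskip\noindent
{\rm(1)} $(M,L)$ is never strongly K-stable relative to $T$.

\smallskip\noindent
{\rm(2)} $(M,L)$ is strongly K-semistable relative to $T$, with respect to $h$, if and only if $S\in\mathcal P$.}

\medskip
One might try to repair the definition by admitting only normal test configurations, as is done for ordinary K-stability \cite{LX}, or by using another norm in place of $|B|_\infty$. The next theorem concerns these two possibilities.

\medskip\noindent
{\bf Theorem 1.2.}
{\em Let $T$ be trivial.

\smallskip\noindent
{\rm(1)} If $n\ge3$ and $S$ is constant, then $F_1(\{\mu_j\})=0$ for a sequence in which every $\mu_j$ has a normal total space and a reduced central fiber with three irreducible components.

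\smallskip\noindent
{\rm(2)} Let $n\ge2$ and $n/(n-1)<q<\infty$. If both occurrences of $|B|_\infty$ in $(1.1)$ are replaced by $|B|_q$, there is still a sequence of nontrivial test configurations with $F_1(\{\mu_j\})\ge0$.}

\medskip
Stoppa \cite{St} and Mabuchi \cite{M0}, \cite{M1} showed that constant scalar curvature implies K-stability. For the converse, Mabuchi introduced in \cite{M2} the notion recalled above. It differs from the K-stability in a strong sense of \cite{M1}. Strong K-stability is the hypothesis of the existence theorem in \cite{M3}, and of the theorem on asymptotic Chow stability in \cite{MN}. By (1) of Main Theorem, this hypothesis is never met when $n\ge2$. Hence this form of the Yau--Tian--Donaldson correspondence fails on every polarized manifold of constant scalar curvature and dimension at least two.

In \cite{M2}, \cite{M3} and \cite{MN}, strong K-semistability is said to be independent of $h$. By (2) of Main Theorem, it is not. The theorem of \cite{M2} that constant scalar curvature implies strong K-semistability holds precisely when $\omega$ is chosen to be such a metric.

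Our results are negative, and they give no new existence theorem. They do not cover curves. They also do not affect \cite{M1}, or the correspondences recently proved by Boucksom--Jonsson \cite{BJ}, Darvas--Zhang \cite{DZ} and Trusiani \cite{Tr}.

The upper bound in Main Theorem comes from Donaldson's computation in \cite{D2}; the new point is that it is attained. For this we make one weight very large. This slows down the parameter in (1.1), but has a negligible effect on the Chow norm and on $|B|_1$. The closest earlier idea is the use of small blow-ups to rule out $L^q$-uniform K-stability for $q>n/(n-1)$ (see \cite{Sz}, \cite{BHJ}). There the large norm divides the invariant, whereas in $\dot f_\mu$ it enters only through the parameter.

\section{The Chow norm and Toeplitz operators}

Put $dd^c:=(\sqrt{-1}/2\pi)\,\partial\bar\partial$ and $d:=\ell^n\int_M\omega^n$. We write $\|\cdot\|$ for the operator norm. Error terms for operators refer to this norm, as $\ell\to\infty$.

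Let $\mathcal E$ be the Monge--Amp\`ere energy of $\ell\omega$, whose differential at $\varphi$ is $(\ell\omega+dd^c\varphi)^n$. On K\"ahler potentials it is increasing and concave, and $\mathcal E(\varphi+c)=\mathcal E(\varphi)+cd$ for constants $c$. For a Hermitian operator $A$ with eigenvalues $a_\alpha$ and orthonormal eigenbasis $\{\tau_\alpha\}$, put
$$
\varphi_A:=\log\sum_\alpha e^{a_\alpha}|\tau_\alpha|_h^2,
\qquad
\Theta_A:=\ell\omega+dd^c\varphi_A,
$$
and
$$
Z(A):=\mathcal E(\varphi_A)-\mathcal E(\varphi_0)-\frac dN\Tr A .
\leqno{(2.1)}
$$
Adding a scalar to $A$ does not change $Z(A)$. By Zhang \cite{Zh} (see also \cite[(3.5)]{M3}), the function $r\mapsto Z(rA)$ is convex, and
$$
\log\|\hat M_t\|_{\operatorname{CH}}-\log\|\hat M_1\|_{\operatorname{CH}}
=\tfrac12\,Z(2(\log t)B),\qquad t>0.
\leqno{(2.2)}
$$

For a continuous function $g$, let $\mathcal T(g)$ be the Toeplitz operator on $V_\ell$, that is, multiplication by $g$ followed by orthogonal projection. Then $\|\mathcal T(g)\|\le\max|g|$. Differentiating (2.1) gives
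$$
\frac{d}{dr}Z(rA)=\Tr\bigl(A\,Q(rA)\bigr)-\frac dN\Tr A,
\leqno{(2.3)}
$$
where
$$
Q(A):=e^{A/2}\,\mathcal T\bigl(e^{-\varphi_A}\Theta_A^n/\omega^n\bigr)\,e^{A/2}.
$$
The entries of $Q(A)$ are the Fubini--Study integrals of $z_\alpha\bar z_\beta/|z|^2$ over the image of $M$ under $(e^{a_\alpha/2}\tau_\alpha)_\alpha$. In particular $\Tr Q(A)=d$. For $\xi\in\mathfrak a_\ell$, the projective transformation $e^{\xi/2}$ preserves $M$. Therefore
$$
Q(A+\xi)=Q(A)\qquad\text{if $\xi\in\mathfrak a_\ell$ commutes with $A$}.
\leqno{(2.4)}
$$

We use three standard facts.

\medskip\noindent
(a) (\cite{Ze}, \cite{Lu}; see also \cite{D1}.) The expansion
$$
\sum_\alpha|\tau_\alpha|_h^2=\frac{\ell^n}{n!}\Bigl(1+\frac S{2\ell}+O(\ell^{-2})\Bigr)
$$
holds in $C^2$, uniformly as $h$ ranges over a $C^\infty$-compact set of positively curved metrics.

\smallskip\noindent
(b) (\cite{BMS}.) If $g_1,g_2$ are smooth, then $\mathcal T(g_1)\mathcal T(g_2)=\mathcal T(g_1g_2)+O(\ell^{-1})$.

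\smallskip\noindent
(c) (Tuynman's formula \cite{Tu}.) For $p\in\mathcal P$, the operator $\mathcal T(p)$ differs by $O(\ell^{-1})$ from an element of $\mathfrak a_\ell$.

\medskip
Let $g$ be real and smooth, and let $\chi$ be continuous on an interval containing its range. Polynomial approximation in (b), together with (a), gives
$$
\chi(\mathcal T(g))=\mathcal T(\chi\circ g)+o(1),
\qquad
\Tr\chi(\mathcal T(g))=\frac{\ell^n}{n!}\Bigl(\int_M\chi(g)\,\omega^n+o(1)\Bigr).
\leqno{(2.5)}
$$
By (a) we have $\Theta_0^n=\ell^n\omega^n(1+O(\ell^{-2}))$, and hence
$$
Q(0)=n!\Bigl(\id-\frac{\mathcal T(S)}{2\ell}+O(\ell^{-2})\Bigr).
\leqno{(2.6)}
$$
Choose $p\in\mathcal P$ with $\max|S-p|=\lambda$. For $A\in\mathfrak a_\ell^\perp$, we get from (2.6) and (c)
$$
\Tr\bigl(A\,Q(0)\bigr)=-\frac{n!}{2\ell}\Tr\bigl(A\,\mathcal T(S-p)\bigr)+O(\ell^{-2})\Tr|A|.
$$
Since $\Tr|A|=\ell^{n+1}|A|_1$, it follows that, uniformly in $A\in\mathfrak a_\ell^\perp$,
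$$
\Bigl|\frac{d}{dr}Z(rA)\Big|_{r=0}\Bigr|\le\Bigl(\frac{n!}2\lambda+O(\ell^{-1})\Bigr)\,\ell^n|A|_1 .
\leqno{(2.7)}
$$

For $0\ne A\in\mathfrak a_\ell^\perp$, put
$$
\kappa(A):=-\frac{Z(A)}{\ell^n|A|_1}.
$$
All our sequences are obtained from the next lemma. In it, $F_1$ is defined with $|B|_q$ in place of $|B|_\infty$, so that $q=\infty$ is the original definition.

\medskip\noindent
{\bf Lemma 2.8.}
{\em Let $1\le q\le\infty$ and $\kappa_0\in\mathbb R$. Suppose that $\ell_j\to\infty$, and that $A_j\in\mathfrak a_{\ell_j}^\perp\setminus\{0\}$ satisfy
$$
|A_j|_q\to\infty,\qquad \varliminf_{j\to\infty}\kappa(A_j)\ge\kappa_0 .
$$
Then there are nontrivial test configurations $\mu_j$ of exponents $\ell_j$ with $F_1(\{\mu_j\})\ge\kappa_0$. If a negative multiple of $A_j$ has integer eigenvalues, it can be taken as the generator of $\mu_j$.}

\medskip\noindent
{\em Proof.}
Diagonalize $A_j$ and $\mathfrak a_{\ell_j}$ simultaneously. Since $T$ is an algebraic torus, the diagonal elements of $\mathfrak a_{\ell_j}^\perp$ form a subspace defined over $\mathbb Q$. Both $\kappa$ and $|\cdot|_q$ are continuous, so we may assume that $A_j$ has rational eigenvalues. Let $\mu_j$ be generated by a negative multiple of $A_j$ with integer eigenvalues.

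Put $g_j(r):=Z(rA_j)/(\ell_j^n|A_j|_1)$, and fix $s<0$. By (1.1) and (2.2),
$$
\dot f_{\mu_j}(s)=-g_j'(r_j),\qquad r_j:=-2s/|A_j|_q .
$$
Here $r_j>0$ and $r_j\to0$. Since $g_j$ is convex and $g_j(0)=0$, for large $j$ we have
$$
-g_j'(r_j)\ \ge\ \frac{g_j(r_j)-g_j(1)}{1-r_j}\ \ge\ \frac{r_j\,g_j'(0)+\kappa(A_j)}{1-r_j}.
$$
The numbers $g_j'(0)$ are bounded by (2.7). Hence $\varliminf_j\dot f_{\mu_j}(s)\ge\kappa_0$ for every $s<0$.
\qed

\section{An operator associated to a function $\psi$}

In this section $n\ge2$. We fix positive numbers $\theta$ and $R$, and a smooth $T_c$-invariant real function $\psi$ such that
$$
\int_M|\psi|\,\omega^n=1,\qquad \int_M\psi\,p\,\omega^n=0\quad\text{for all $p\in\mathcal P$}.
\leqno{(3.1)}
$$
The error terms below may depend on $\psi,\theta,R$. The constants $C_1,C_2,C_3$ do not.

Let $\operatorname{pr}$ denote the orthogonal projection of Hermitian operators onto $\mathfrak a_\ell$. Take an $L^2$-orthonormal basis $\{p_i\}$ of $\mathcal P$. By (c) there are $\xi_i\in\mathfrak a_\ell$ with $\xi_i=\mathcal T(p_i)+O(\ell^{-1})$. By (a) and (b),
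$$
\Tr(\xi_i\xi_k)=\frac{\ell^n}{n!}\bigl(\delta_{ik}+o(1)\bigr).
$$
Since $\dim\mathfrak a_\ell\le\dim\mathcal P$, the $\xi_i$ form a basis of $\mathfrak a_\ell$ for large $\ell$. Thus every Hermitian operator $H$ satisfies
$$
\|\operatorname{pr}H\|\le C_1\,\ell^{-n}\max_i|\Tr(H\xi_i)|.
\leqno{(3.2)}
$$

\medskip\noindent
{\em Step $1$.}
Consider the metric $h':=e^{-\theta\psi/\ell}h$, whose Chern form is $\omega':=\omega+(\theta/\ell)\,dd^c\psi$. Its $L^2$ inner product on $V_\ell$ is represented by the operator
$$
G:=\mathcal T\bigl(e^{-\theta\psi}\,\omega'^n/\omega^n\bigr)=\mathcal T(e^{-\theta\psi})+O(\ell^{-1}).
$$
This operator commutes with $\mathfrak a_\ell$, and its spectrum stays in a compact subset of $(0,\infty)$. Put $A_0:=-\log G$. By (2.5),
$$
A_0=\theta\,\mathcal T(\psi)+o(1),\qquad G^{-1/2}=\mathcal T(e^{\theta\psi/2})+o(1).
\leqno{(3.3)}
$$

The operator $e^{A_0/2}$ takes an orthonormal basis for $h$ to one for $h'$. Since $h'\to h$ smoothly, (a) applies to $h'$. The scalar curvature of $\omega'$ is $S+O(\ell^{-1})$, so we obtain
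$$
e^{\varphi_{A_0}}=e^{\theta\psi}\,\frac{\ell^n}{n!}\Bigl(1+\frac S{2\ell}+O(\ell^{-2})\Bigr),
\qquad
\Theta_{A_0}^n=\ell^n\omega'^n\bigl(1+O(\ell^{-2})\bigr).
$$
Substituting these in the definition of $Q$, and using (b) and (3.3), we find
\begin{align*}
Q(A_0)&=n!\;G^{-1/2}\Bigl(G-\frac{\mathcal T(Se^{-\theta\psi})}{2\ell}+O(\ell^{-2})\Bigr)G^{-1/2}
\tag{3.4}\\
&=n!\Bigl(\id-\frac{\mathcal T(S)}{2\ell}+o(\ell^{-1})\Bigr).
\end{align*}

\medskip\noindent
{\em Step $2$.}
Put $A_1:=A_0-\operatorname{pr}A_0\in\mathfrak a_\ell^\perp$. By (3.1) and (3.3), we have $\Tr(A_0\xi_i)=o(\ell^n)$ for all $i$. Hence (3.2) gives $A_1=\theta\,\mathcal T(\psi)+o(1)$, and (2.5) yields
$$
\Tr|A_1|=\frac{\theta\ell^n}{n!}\,(1+o(1)).
\leqno{(3.5)}
$$
By (2.4), $Q(A_1)=Q(A_0)$. By convexity, $Z(A_1)$ is at most the derivative of $Z(rA_1)$ at $r=1$. Since $\Tr A_1=0$, it follows from (2.3) and (3.4) that
$$
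Z(A_1)\le\Tr\bigl(A_1Q(A_0)\bigr)
=-\frac{\theta\ell^{n-1}}2\Bigl(\int_M\psi S\,\omega^n+o(1)\Bigr).
\leqno{(3.6)}
$$

\medskip\noindent
{\em Step $3$.}
Let $P$ be the orthogonal projection onto the line spanned by a common eigenvector of $A_1$ and $\mathfrak a_\ell$. By (3.2), $\|\operatorname{pr}P\|\le C_2\ell^{-n}$. Define
$$
A=A(\psi,\theta,R,\ell):=A_1-R\ell\,(P-\operatorname{pr}P)\ \in\ \mathfrak a_\ell^\perp .
$$
Since $\|A_1\|$ is bounded, we have
$$
|A|_\infty=R+o(1).
\leqno{(3.7)}
$$
Moreover $\Tr|A-A_1|=O(\ell)$, which is $o(\ell^n)$ because $n\ge2$. So (3.5) also holds for $A$.

In a common eigenbasis, each eigenvalue of $A$ exceeds the corresponding eigenvalue of $A_1$ by at most $C_2R\,\ell^{1-n}$. Hence
$$
\varphi_A\le\varphi_{A_1}+C_2R\,\ell^{1-n}.
$$
Both operators are traceless and $\mathcal E$ is increasing, so that
$$
Z(A)\le Z(A_1)+C_2R\,\ell^{1-n}d .
$$
Combining this with (3.5) and (3.6), we conclude that
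$$
\kappa(A)\ \ge\ \frac{n!}2\int_M\psi S\,\omega^n-\frac{C_3R}{\theta\,\ell^{n-2}}-o(1).
\leqno{(3.8)}
$$

\section{Proof of Main Theorem}

Let $\{\mu_j\}$ be any sequence with $\ell_j\to\infty$. By convexity, (2.2) and (2.7), for $s\le0$ we have
$$
\dot f_{\mu_j}(s)\le\dot f_{\mu_j}(0)\le\frac{n!}2\lambda+O(\ell_j^{-1}).
$$
This also holds for trivial $\mu_j$, since $\lambda\ge0$. Therefore $F_1(\{\mu_j\})\le n!\,\lambda/2$.

For the reverse inequality, Lemma 6.1 provides smooth $T_c$-invariant functions $\psi_j$ which satisfy (3.1) and
$$
\int_M\psi_jS\,\omega^n\ge\lambda-1/j .
$$
Put $A_j:=A(\psi_j,j^2,j,\ell_j)$. By (3.7) and (3.8), we can choose $\ell_j\ge j$ so large that
$$
|A_j|_\infty\ge\frac j2,
\qquad
\kappa(A_j)\ge\frac{n!}2\Bigl(\lambda-\frac1j\Bigr)-\frac{C_3+1}j .
$$
Lemma 2.8 now gives nontrivial test configurations with $F_1(\{\mu_j\})\ge n!\,\lambda/2$. Hence equality holds for this sequence.

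If $\lambda>0$, this sequence violates strong K-semistability. If $\lambda=0$, then $(M,L)$ is strongly K-semistable relative to $T$, but the same sequence violates strong K-stability. This proves (1) and (2).
\qed

\section{Proof of Theorem 1.2}

In this section $T$ is trivial, so that $\mathfrak a_\ell^\perp$ consists of all traceless Hermitian operators.

\medskip\noindent
{\em Proof of $(1)$.}
Choose $\sigma\in H^0(M,L)$ with smooth zero divisor $Y$, and a point $o\in M\setminus Y$ with ideal $\mathfrak m_o$. Let $\ell=2m$, where $m$ runs through $2!,3!,4!,\dots$.

\medskip\noindent
{\em Step $1$.}
For $1\le i\le m$, let $\Pi_i$ be the orthogonal projection of $V_\ell$ whose kernel is $\sigma^iH^0(M,L^{\ell-i}\otimes\mathfrak m_o)$. Let $P$ be the rank one orthogonal projection whose kernel is $H^0(M,L^\ell\otimes\mathfrak m_o)$. These kernels are nested, so all the projections commute. For an integer $a>m$, put
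$$
H:=\frac1m\sum_{i=1}^m\Pi_i,\qquad B_0:=mH+(a-m)P .
$$
Let $\{\tau_\alpha\}$ be a common orthonormal eigenbasis of the projections, and let $b_\alpha$ be the eigenvalues of $B_0$.

On $M\times\mathbb A^1$, consider the ideal
$$
\mathcal I:=(\sigma,t)^m\cdot(\mathfrak m_o,t^a).
$$
Its two factors have disjoint cosupports. The sections $t^{b_\alpha}\tau_\alpha$ therefore form a $\mathbb C[t]$-basis of $H^0(\mathcal I\otimes L^\ell)$. The sheaf $\mathcal I\otimes L^{\ell-1}$ is generated by the sections in
$$
t^{m-i}\sigma^iH^0(M,L^{\ell-1-i}\otimes\mathfrak m_o)\quad(0\le i\le m)
\qquad\text{and}\qquad t^aH^0(M,L^{\ell-1}).
$$
Since $L$ is very ample, it follows that the sections $t^{b_\alpha}\tau_\alpha$ embed the blow-up of $\mathcal I$ in $\mathbb A^1\times\mathbb P^{N-1}$.

This blow-up is the blow-up of $(\sigma,t)\cdot(\mathfrak m_o,t^a)$. In each standard chart it is either smooth over $\mathbb A^1$, or given by an equation $xy=t^c$ with $c\ge1$. Its central fiber is reduced. The components are the strict transform of $M$, a $\mathbb P^1$-bundle over $Y$, and a copy of $\mathbb P^n$.

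The traceless operator
$$
B:=NB_0-(\Tr B_0)\id
$$
generates the base change of this family by $t\mapsto t^N$. The local equations keep the same form. Hence this test configuration is normal and has the same central fiber.

\medskip\noindent
{\em Step $2$.}
Each $x\in M$ defines a probability distribution on the indices $\alpha$, with weights $e^{-\varphi_0(x)}|\tau_\alpha(x)|_h^2$. For an operator diagonal in $\{\tau_\alpha\}$, write $E_x$ and $\operatorname{Var}_x$ for the mean and variance of its eigenvalues under this distribution. We claim that
$$
v_\ell:=\int_M\operatorname{Var}_x(H)\,\omega^n\longrightarrow0 .
\leqno{(5.1)}
$$

We use the following theorem on partial Bergman functions (\cite{Be}, \cite{RW}). For rational $c\in(0,1)$, divide the Bergman function of the subspace $\sigma^{c\ell}H^0(M,L^{\ell-c\ell})$ by that of $V_\ell$. Then the quotient converges weakly to the characteristic function of a measurable subset of $M$.

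Imposing vanishing at $o$ changes this quotient by $O(\ell^{-n})$ in $L^1$. Hence $\eta:=E_x(\Pi_{c\ell})$ also converges weakly to a characteristic function. Since $0\le\eta\le1$, the convergence holds in $L^1$. Thus $\operatorname{Var}_x(\Pi_{c\ell})=\eta(1-\eta)$ tends to $0$ in $L^1$.

For fixed $k$ and large $m$, the operator $H$ differs by at most $1/k$ in norm from $k^{-1}\sum_{i=1}^k\Pi_{im/k}$. Standard deviation is a seminorm, so $\varlimsup v_\ell\le k^{-2}\int_M\omega^n$. Letting $k\to\infty$ proves (5.1).

\medskip\noindent
{\em Step $3$.}
Let $0<\varepsilon\le1$. The eigenvalues of $H$ lie in $[0,1]$, and $e^u\le1+u+u^2$ for $|u|\le1$. Therefore
$$
\varphi_{-\varepsilon H}-\varphi_0=\log E_x(e^{-\varepsilon H})
\le-\varepsilon E_x(H)+\varepsilon^2\operatorname{Var}_x(H).
$$
Integrate this against $\Theta_0^n$, and use the concavity of $\mathcal E$. Since $S$ is constant and $\Tr Q(0)=d$, (2.6) gives $Q(0)=(d/N)\id+O(\ell^{-2})$. We obtain
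$$
Z(-\varepsilon H)\le C\,(\varepsilon\ell^{n-2}+\varepsilon^2\ell^nv_\ell).
$$
Here and in the rest of this step, $C$ denotes positive constants independent of $\ell,\varepsilon,a$.

Define $R$ by $R\ell=\varepsilon(a-m)/m$, and let $A$ be the traceless part of
$$
-(\varepsilon/m)B_0=-\varepsilon H-R\ell P .
$$
Then $A$ is a negative multiple of $B$, and $|A|_\infty\ge R/2$. Since $\mathcal E$ is increasing, (2.1) gives
$$
Z(A)\le Z(-\varepsilon H)+(d/N)R\ell .
$$

The proportion of zero eigenvalues of $H$ tends to $2^{-n}$, and the proportion of eigenvalues greater than $1/2$ tends to $1-(3/4)^n$. Both limits are positive, so $\Tr|A|\ge\varepsilon\ell^n/C$. It follows that
$$
\kappa(A)\ge-C\Bigl(\frac1\ell+\varepsilon\ell\,v_\ell+\frac{R\,\ell^{2-n}}\varepsilon\Bigr).
\leqno{(5.2)}
$$

Put $w:=v_\ell+1/\ell$ and $\varepsilon:=1/(\ell\sqrt w)$, so that $w\to0$ and $\varepsilon\le1$. Choose $a$ with $w^{-1/4}\le R\le w^{-1/4}+1$. Then $|A|_\infty\to\infty$. Since $n\ge3$, the bracket in (5.2) is at most $1/\ell+\sqrt w+R\sqrt w$, which tends to $0$.

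By Lemma 2.8, the test configurations generated by these operators $B$ satisfy $F_1\ge0$. Main Theorem gives $F_1\le0$, as $\lambda=0$.
\qed

\medskip\noindent
{\em Proof of $(2)$.}
Let $\bar S$ be the average of $S$. Choose a nonconstant smooth real function $\psi$ with $\int_M\psi(S-\bar S)\,\omega^n\ge0$. For small $\varepsilon>0$, let $G$ represent the $L^2$ inner product on $V_\ell$ of the metric $e^{-\varepsilon\psi}h$ on $L$. Let $A_1$ be the traceless part of $-\log G$.

We use two known limits, with $\varepsilon$ fixed. First, the Chow norm converges to the K-energy (\cite{PS}, \cite{D3}). If $S_r$ is the scalar curvature of $\omega_r:=\omega+r\,dd^c\psi$, then
$$
\lim_{\ell\to\infty}\ell^{-n}Z(A_1)
=-\frac12\int_0^\varepsilon\!\int_M\psi\,(S_r-\bar S)\,\omega_r^n\,dr\ \le\ C\varepsilon^2 .
$$
Second, by Berndtsson \cite{Bo}, the distribution of the eigenvalues of $-\ell^{-1}\log G$ converges to that of a function $u$ under the normalized measure $\omega^n$. Here $u$ is the initial velocity of the weak geodesic from $0$ to $\varepsilon\psi$.

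For large $C$, the path $r\varepsilon\psi-C\varepsilon^2r(1-r)$, $0\le r\le1$, is a subgeodesic. The geodesic lies above it, and lies below $r\varepsilon\psi$ by convexity. Hence $u=\varepsilon\psi+O(\varepsilon^2)$ uniformly on $M$. Since $\psi$ is not constant, there is a constant $C$ independent of small $\varepsilon$ such that
$$
\ell^{-n}Z(A_1)\le C\varepsilon^2,\qquad|A_1|_1\ge\varepsilon/C
\qquad\text{for all large $\ell$}.
$$

Let $P$ be the orthogonal projection onto an eigenline of $A_1$, and put
$$
A:=A_1-R\ell\,(P-N^{-1}\id),\qquad R:=\ell^{n/q}/\varepsilon .
$$
As in Step 3 above, $Z(A)\le Z(A_1)+(d/N)R\ell$. The hypothesis $q>n/(n-1)$ says exactly that $R\ell=o(\ell^n)$. Hence, for large $\ell$,
$$
\ell^{-n}Z(A)\le2C\varepsilon^2,\qquad|A|_1\ge\frac{\varepsilon}{2C},\qquad|A|_q\ge\frac1{2\varepsilon}.
$$
In particular $\kappa(A)\ge-4C^2\varepsilon$. Now let $\varepsilon\to0$ along a sequence, choose $\ell$ large enough for each term, and apply Lemma 2.8.
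\qed

\section{Appendix}

The following elementary fact was used in Section 4.

\medskip\noindent
{\bf Lemma 6.1.}
{\em The supremum of $\int_M\psi S\,\omega^n$, over all smooth $T_c$-invariant functions $\psi$ satisfying $(3.1)$, is $\lambda$.}

\medskip\noindent
{\em Proof.}
Let $W$ be the space of $T_c$-invariant real $L^1$ functions orthogonal to $\mathcal P$. It is nonzero, because the orbits of $T_c$ have real dimension at most $n$ and $\mathcal P$ is finite dimensional.

The dual of the space of invariant $L^1$ functions is the space of invariant $L^\infty$ functions, in which $\mathcal P$ is weak-$*$ closed. Hence $W^*$ is isometric to the quotient of the latter space by $\mathcal P$. The functional defined by $S$ on $W$ therefore has norm $\lambda$.

Finally, smooth functions are dense in $W$. To see this, approximate an element of $W$ by smooth functions, average them over $T_c$, and subtract their $L^2$-projections to $\mathcal P$. These projections tend to zero.
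\qed

\end{document}
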